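\documentclass[pra,onecolumn,nobibnotes,nofootinbib]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newcommand{\Q}{\ensuremath{\mathbb Q}}
\newcommand{\C}{\ensuremath{\mathbb C}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Concurrence of Stochastic Maps beyond Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the concurrence of any stochastic map into a qubit, or into another system of fixed dimension, can be computed with error $\epsilon$ in time polynomial in the size of the data and in $\log(1/\epsilon)$. The input dimension is arbitrary. The same holds for the entanglement of formation, and hence for the entanglement cost of all $2\times n$ states.

We also determine where closed formulas end. The concurrence of the $k\times n$ states of rank at most $r$ can be expressed by radicals if and only if $r\le2$ or $k=n=2$. For maps from a $d$-level system into a qubit, $d\ge3$, any eigenvalue formula needs matrices of size at least $(d+3)2^{d-3}$. For prime $d\ge5$, optimal decompositions can need $d^2$ components.
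\end{abstract}

\maketitle

\section{Introduction}

A mixed state of a composite quantum system can be prepared from pure states in many ways, and these preparations consume different amounts of entanglement. Asking for the cheapest one leads to the {\it entanglement of formation} of Bennett et al.\ \cite{BDSW} and to its algebraic companion, the {\it concurrence}.

Both make sense for any positive, trace-preserving (``stochastic'') map $\Phi$ from $d\times d$ to $k\times k$ matrices. For an output state $\sigma$ put
\begin{equation}
 f_E(\sigma)=-\Tr\sigma\ln\sigma,\qquad f_C(\sigma)=\sqrt{2(1-\Tr\sigma^2)} .
\end{equation}
The second function \cite{Rungta} equals $2\sqrt{\det\sigma}$ for a qubit. The concurrence is
\begin{equation}\label{def}
 C_\Phi(\rho)=\min\Big\{\sum p_j\,f_C(\Phi(\pi_j))\;:\;\rho=\sum p_j\pi_j,\ p_j>0,\ \pi_j\text{ pure}\Big\},
\end{equation}
and $E_\Phi$ is defined in the same way from $f_E$. The measures of a rank $d$ state of a $k\times n$ system are recovered by taking for $\Phi$ the partial trace, restricted to the support of the state.

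Two general solutions of (\ref{def}) are known. Wootters \cite{Wootters} treated two qubits, by a method which Uhlmann extended to qubit-output channels with two Kraus operators \cite{Uh00}. Hildebrand \cite{Hildebrand} and, independently, Hellmund and Uhlmann \cite{HU08} treated $d=2$, and with it states of rank two. Hildebrand allows any $k$. For $k=2$ the result is
\begin{equation}\label{HU}
 C_\Phi(\rho)=2\sqrt{\det\Phi(\rho)-w\det\rho},
\end{equation}
where $w$ is an eigenvalue of a $4\times4$ matrix, and two pure states suffice in (\ref{def}).

How to get past input rank two is asked in \cite[Sec.~VI]{HU09}. For general states of higher rank there are lower bounds \cite{bounds}, semidefinite hierarchies \cite{TMG} and semi-infinite programs \cite{Carrijo}. Adesso and Fang \cite{AF} recently proved that entanglement of formation and entanglement cost agree on all $2\times n$ states. They evaluate this quantity by a semidefinite program over a grid of qubit states. Their error bound calls for about $\epsilon^{-3/2}$ grid points, which is exponential in the number of digits. For the related separability problem, the method of \cite{HNW} is polynomial in the number of digits but exponential in the dimension.

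Here we remove the restriction on the rank. Theorem~\ref{thmAlg} computes $C_\Phi$ and $E_\Phi$, for fixed $k$, in time polynomial in both the dimension and the number of digits. Theorem~\ref{thmNo} shows that no formula like (\ref{HU}) can do this job. Radicals already fail for qubit-qutrit states of rank three, and eigenvalue formulas need matrices of exponential size.

The algorithm is built from known tools. The linearization of the entropy is the one used in \cite{AF}, cutting planes were applied to separability in \cite{Ioannou}, and the tractability of a fixed number of quadratic forms goes back to \cite{quadratic}. The use of Galois groups to exclude formulas for optimization problems follows Bajaj \cite{Bajaj}. For a different measure, the relative entropy of entanglement, an impossibility result has just appeared \cite{REE}. Our proof of Theorem~\ref{thmNo} rests on three symmetric families of maps whose optimal decompositions can be controlled exactly.

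\section{The convex roof construction}

Let $g$ be a continuous function on the pure states and $G(\rho)=\min\sum p_j\,g(\pi_j)$ its convex roof. We call a hermitian $W$ a {\it minorant} if $\Tr W\pi\le g(\pi)$ for all pure $\pi$ in the support of $\rho$. The pure states giving equality are its {\it contact states}.

\begin{theorem}[see \cite{Uh98}]\label{thmRoof}
The minimum is attained with at most $(\operatorname{rank}\rho)^2$ components. Every minorant satisfies $\Tr W\rho\le G(\rho)$. If $\rho$ is a mixture of contact states of $W$, then equality holds, and the optimal decompositions of $\rho$ are exactly its decompositions into contact states.
\end{theorem}

For qubit output it is convenient to drop all normalizations. Given a positive map $\Psi$ and $\rho\ge0$, put
\[
 \gamma(\psi)=2\sqrt{\det\Psi(|\psi\rangle\langle\psi|)},\qquad
 C_\Psi(\rho)=\min\Big\{\sum\gamma(\psi_j):\rho=\sum|\psi_j\rangle\langle\psi_j|\Big\}.
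\]
For invertible $L$ we then have
\begin{equation}\label{congr}
 C_\Psi(\rho)=C_\Phi(L\rho L^\dagger)\quad\text{if}\quad\Psi(\cdot)=\Phi(L\cdot L^\dagger).
\end{equation}
If $\Psi^*(I)>0$, a Cholesky factor with $L^\dagger L=\Psi^*(I)$ makes $\Phi$ stochastic. Computing it takes only square roots.

The next lemma turns the global problem into a local one on open sets of data.

\begin{lemma}\label{lemStab}
Let $\psi_1,\dots,\psi_d$ be a basis with $\gamma(\psi_j)>0$, and let $\rho=\sum|\psi_j\rangle\langle\psi_j|$. Suppose that for some hermitian $W$ the function $\Delta(\psi)=\gamma(\psi)-\langle\psi|W|\psi\rangle$ of unit rays is non-negative, vanishes exactly on the rays of the $\psi_j$, and has positive definite Hessian there. Then this decomposition is a non-degenerate critical point of $\sum\gamma(\psi_j)$ among the $d$-component decompositions of $\rho$. For all positive $\tilde\Psi,\tilde\rho$ close to $\Psi,\rho$, the unique nearby critical decomposition is optimal.
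\end{lemma}

\begin{proof}
By (\ref{congr}) we may take $\rho=\tilde\rho=I$. The decompositions in question are then orthonormal bases modulo phases. On them $\sum\gamma=\Tr W+\sum\Delta$, which proves non-degeneracy.

Let $(u_j)$ be the critical basis for $\tilde\gamma$ given by the implicit function theorem. Write the differential of $\tilde\gamma$ at $u_j$ as $\eta\mapsto2\operatorname{Re}\langle\eta|g_j\rangle$. Homogeneity and phase invariance give $\langle u_j|g_j\rangle=\tilde\gamma(u_j)$. Stationarity under $\delta u_j=\varepsilon u_l$, $\delta u_l=-\bar\varepsilon u_j$ gives $\langle u_l|g_j\rangle=\langle g_l|u_j\rangle$. So $\tilde W=\sum|g_j\rangle\langle u_j|$ is hermitian. It is close to $W$, since $g_j=W\psi_j$ in the unperturbed case.

The corresponding function $\tilde\Delta$ has zero value and zero gradient at each $u_j$. For small perturbations it is strictly convex in fixed coordinate balls around the $\psi_j$, and positive outside them by uniform convergence. Thus $\tilde\Delta\ge0$, and Theorem~\ref{thmRoof} applies.
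\end{proof}

\section{Stochastic maps with arbitrary input dimension}

A matrix or map is called {\it rational} if its entries lie in $\Q(i)$. A number is called {\it $m$-solvable} if it can be reached from $\Q$ by finitely many arithmetic operations, radicals of any index, and roots of polynomials of degree at most $m$. Consider a formula made of arithmetic, radicals, complex conjugation, case distinctions, and eigenvalues or singular values of matrices of size at most $m$. Any such formula maps $m$-solvable data to $m$-solvable results. Our two main statements are the following.

\begin{theorem}\label{thmAlg}
Fix $k$, and let $f$ be $f_C$ or $f_E$. There is a deterministic algorithm with the following property. Its input is a rational stochastic map $\Phi$ from $d\times d$ to $k\times k$ matrices, a rational state $\rho$, and $0<\epsilon<1$. Its output is a rational minorant $W$ of $g=f\circ\Phi$ and an exact decomposition $\rho=\sum p_j\pi_j$ into rational pure states with
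\begin{equation}\label{sandwich}
 \Tr W\rho\;\le\;G(\rho)\;\le\;\sum p_j\,g(\pi_j)\;\le\;\Tr W\rho+\epsilon .
\end{equation}
The running time is polynomial in $d$, the bit length of $\Phi$ and $\rho$, and $\log(1/\epsilon)$.
\end{theorem}

\begin{theorem}\label{thmNo}
\leavevmode
\begin{enumerate}
\item[(a)] There is a rank three state of a $2\times3$ system whose entries can be expressed by radicals, but whose concurrence cannot. Hence, for $k,n\ge2$, the concurrence of the $k\times n$ states of rank at most $r$ has a formula in radicals if and only if $r\le2$ or $k=n=2$.
\item[(b)] Let $d\ge3$ and $N=(d+3)2^{d-3}$. There are a channel $\Phi$ from a $d$-level system into a qubit and a state $\rho$, both with entries expressible by radicals, such that $C_\Phi(\rho)$ is not $(N-1)$-solvable.
\item[(c)] For every prime $d\ge5$ there are a channel from a $d$-level system into a qubit and a state for which every concurrence-optimal decomposition has at least $d^2$ components.
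\end{enumerate}
\end{theorem}

In (a), the ``if'' part is due to \cite{Wootters,Hildebrand,HU08}, whose formulas involve quartic equations only. The ``only if'' part follows by embedding the $2\times3$ example. A Stinespring dilation turns (b) and (c) into statements on rank $d$ states of a $2\times2d$ system. It was known that more than $\operatorname{rank}\rho$ components can be necessary \cite{DTT}. By (c), the bound in Theorem~\ref{thmRoof} is attained even when one party is a qubit.

We prove Theorem~\ref{thmAlg} now and Theorem~\ref{thmNo} in the next section. Two standard results are needed.
\begin{itemize}
\item For a fixed number of real variables, the solvability of a Boolean combination of polynomial inequalities over $\Q$ can be decided in time polynomial in its length and in the degrees \cite{Renegar}.
\item The central-cut ellipsoid method, started on a cube $[-K,K]^D$, encloses all points that have not been cut off in a set of volume less than $\vartheta$. The number of cuts and the bit lengths are polynomial in $D$, $\log K$ and $\log(1/\vartheta)$ \cite[Sec.~3.2]{GLS}.
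\end{itemize}
Let $\delta$ be the largest power of two not exceeding $\epsilon/(k+5)$. Note that $0\le f\le k$.

{\it Step 1: linearizing the output function.} We construct a compact set $\cal B$ of hermitian $k\times k$ matrices such that, for every state $\sigma$,
\begin{equation}\label{lin}
 f(\sigma)\le\min_{B\in\cal B}\Tr B\sigma\le f(\sigma)+\delta .
\end{equation}

For $f_C$ take all $B=bI+Y$ with $0\le b\le4/\delta$ and $b^2-\Tr Y^2\ge2$. The reversed Cauchy--Schwarz inequality of Minkowski space gives $b+\Tr Y\sigma\ge f_C(\sigma)$. For the upper bound let $\eta=\delta/2$ and $\nu=(1+\eta^2-\Tr\sigma^2)^{1/2}$. The choice $b=\sqrt2(1+\eta^2)/\nu$, $Y=-\sqrt2\,\sigma/\nu$ is admissible and gives $\Tr B\sigma=\sqrt2\,\nu\le f_C(\sigma)+\delta$.

For $f_E$ let $\eta=\delta/4$, and choose an integer $T\ge\ln(k/\eta)$ of size $O(\log(1/\delta))$. Let $p$ be a Taylor polynomial of $e^{-x}$ of even degree $O(\log(1/\delta))$ with $0\le p(x)-e^{-x}\le\eta/k$ on $[0,T]$. Take all $B$ with $0\le B\le TI$ and $\Tr p(B)\le1$. Then $\Tr e^{-B}\le1$, and Gibbs' inequality gives the lower bound. The matrix $B=-\ln[(1-2\eta)\sigma+\eta I/k]$ is admissible and gives $\Tr B\sigma\le f_E(\sigma)-\ln(1-2\eta)\le f_E(\sigma)+\delta$.

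In both cases $\cal B$ is described by polynomial inequalities of polynomial size in at most $k^2+1$ variables.

{\it Step 2: finding an approximate contact state.} For rational hermitian $W$ let $m(W)$ be the minimum of $g(\pi)-\Tr W\pi$ over the pure states in the support of $\rho$. We find in polynomial time a rational pure state $\pi$ in this support and a rational number $y$ with
\begin{equation}\label{oracle}
 g(\pi)\le y,\qquad y-\Tr W\pi\le m(W)+4\delta .
\end{equation}
Let the columns of $V$ be a rational basis of the support, and consider the statement
\begin{equation}\label{exists}
 \exists B\in{\cal B}:\quad V^\dagger\big(\Phi^*(B)-W-\lambda I\big)V\not\ge0 .
\end{equation}
By (\ref{lin}) it is false for $\lambda\le m(W)$ and true for $\lambda>m(W)+\delta$. A hermitian matrix fails to be positive semidefinite exactly when an elementary symmetric function of its eigenvalues is negative. Here these functions are polynomials of degree at most $d$ in the coordinates of $B$, and interpolation yields them in polynomial time. The number of variables does not depend on $d$, so (\ref{exists}) can be decided in polynomial time.

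Bisection gives a rational $\lambda\le m(W)+2\delta$ for which (\ref{exists}) holds. Further bisections, in the coordinates of $B$, give a rational hermitian $B'$ within operator distance $\delta$ of some solution $B$. Since $\Phi^*$ is positive and unital, $V^\dagger(\Phi^*(B')-W-(\lambda+\delta)I)V\not\ge0$. Gaussian elimination produces a rational vector on which this form is negative. It defines $\pi$ with $\Tr B'\Phi(\pi)-\Tr W\pi<\lambda+\delta$. Now $y=\Tr B'\Phi(\pi)+\delta\ge\Tr B\Phi(\pi)$ satisfies (\ref{oracle}).

{\it Step 3: the minorant.} As coordinates of a hermitian matrix $X$ we take the $d^2$ independent real and imaginary parts of its entries, with $\ell_1$-norm $|X|_1$. For $W$ we take the coordinates dual to these under $\Tr WX$. The characteristic polynomial of $\rho$ provides a rational lower bound $\lambda_0>0$, of polynomial bit length, for the non-zero eigenvalues of $\rho$. Put $K=(k+5)/(\delta\lambda_0)$.

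Run the ellipsoid method on the cube $[-K,K]^{d^2}$ of matrices $W$. A center outside the cube is cut off by a facet. At a center $W_j$ inside it, take $\pi_j,y_j$ from Step~2, define
\[
 \ell_j(W)=y_j+\Tr W(\rho-\pi_j),
\]
and keep the half-space $\ell_j(W)\ge\ell_j(W_j)$. Stop when some $\ell_j$ is constant or the volume is below $(\delta/d^2)^{d^2}$. Let $v=\max_j\ell_j(W_j)$. For the maximizing $j$, eq.~(\ref{oracle}) shows that
\[
 W=W_j+(y_j-\Tr W_j\pi_j-4\delta)I
\]
is a minorant. It has $\Tr W\rho=v-4\delta$. In particular $v+\delta\le k+5$.

{\it Step 4: the decomposition.} We claim that $\min_j\ell_j\le v+\delta$ on the whole cube. This is clear if some $\ell_j$ is constant. Otherwise, since $|\rho-\pi_j|_1\le d^2$, a point violating the claim would lie in a subcube of side $\delta/d^2$ on which all $\ell_j\ge v$. That subcube was never cut, contrary to the stopping rule.

By linear programming duality we can therefore compute a rational probability vector $(p_j)$ such that $\rho'=\sum p_j\pi_j$ obeys
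\[
 \sum p_jy_j+K\,|\rho-\rho'|_1\le v+\delta .
\]
As $y_j\ge0$, the operator norm of $\rho-\rho'$ is at most $\delta\lambda_0$. Hence $\rho-\rho'/(1+\delta)$ is positive semidefinite, with trace less than $\delta$. Split it into multiples of rational pure states by Gaussian elimination, and add the terms $p_j\pi_j/(1+\delta)$. This decomposition of $\rho$ has average at most $v+(k+1)\delta=\Tr W\rho+(k+5)\delta$, which proves Theorem~\ref{thmAlg}.

\section{Explicit examples}

The three families below prove the three parts of Theorem~\ref{thmNo}. By the group of an algebraic number or function we mean the Galois group of its minimal polynomial. A {\it section} of a group is a quotient of a subgroup. We use the following standard facts \cite{Galois}.
\begin{enumerate}
\item[(G1)] A number expressible by radicals has a solvable group. For an $m$-solvable number, every non-abelian simple section of the group has order at most $m!$.
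\item[(G2)] Let a polynomial have coefficients in $\Q(x_1,\dots,x_s)$. The group of a separable rational specialization of the same degree is a permutation subgroup of the generic group. The two are equal for a set of rational points dense in $\mathbb R^s$ (Hilbert's irreducibility theorem).
\item[(G3)] Let an algebraic function be holomorphic near a point. The group of its restriction to an affine subspace through that point is a section of its own group.
\end{enumerate}
For (G3) it suffices to treat a hyperplane. The order of vanishing along it is a discrete valuation, and the residue extension has as its group the decomposition group modulo the inertia group.

\subsection{Qubit-qutrit states with a reflection symmetry}

To $\psi=(x,y,z)\in\C^3$ we assign the $2\times3$ state vector with coefficient matrix
\[
 \begin{pmatrix}y&z&x\\ z&y&0\end{pmatrix}T,\qquad T\text{ real and invertible}.
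\]
Its concurrence is twice the length of the cross product of the two rows. That product is $(-xy,\,xz,\,y^2-z^2)$ times the cofactor matrix of $T$. So we can realize
\begin{equation}\label{gam}
 \tfrac14\gamma(\psi)^2=Q(y^2-z^2,\,xy)+q_3|xz|^2,\qquad
 Q(a,b)=q_0|a|^2+q_1\operatorname{Re}\bar ab+q_2|b|^2,
\end{equation}
for every real positive definite $Q$ and every $q_3>0$, with $T$ given by square roots. We take $\rho=\rho_+\oplus\tau$, where $\rho_+>0$ is a real $2\times2$ matrix acting on $(x,y)$ and $\tau>0$. The bipartite state has rank three, and the family has eight real parameters.

{\it A point where Lemma~\ref{lemStab} applies.} Let $(q_0,q_1,q_2,q_3)=(1,0,2,2)$ and $\xi=(x,y+z,y-z)$. Then $\gamma^2=4\sum_{j<l}|\xi_j\xi_l|^2$. Normalize $\|\xi\|=1$, and let $(\phi_0,\phi_1,\phi_2)$ be the discrete Fourier transform of $\xi$. With $p=|\phi_0|^2$ we get
\[
 \gamma^2=\tfrac43\Big(1-\Big|\sum_j\phi_j\bar\phi_{j+1}\Big|^2\Big),\qquad
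 \Big|\sum_j\phi_j\bar\phi_{j+1}\Big|\le\sqrt{2p(1-p)}+\frac{1-p}2 .
\]
For $0<p<1$, equality requires $|\phi_1|=|\phi_2|$ and equal phases of the three terms. Deviations from either condition produce a non-degenerate quadratic loss. The product of the three terms is positive, so their common phase is a cube root of unity. This leaves three linearly independent rays. In the coordinates $\xi$ they are the permutations of $(\sqrt p+2\sqrt{p'},\sqrt p-\sqrt{p'},\sqrt p-\sqrt{p'})$, where $p'=(1-p)/2$.

The resulting bound $\gamma\ge\Gamma(p)\ge0$ is analytic in $\sqrt p$ near $0$, with $\Gamma(p)=1-\frac{2\sqrt2}3\sqrt p+O(p)$. Hence $\Gamma''>0$ on some interval $(0,p_1]$, and $\Gamma'(p)\to-\infty$ as $p\to0$. The tangent at a sufficiently small $p_*>0$ is negative on $[p_1,1]$, so it lies strictly below $\Gamma$ except at $p_*$. An affine function of $p$ is the expectation of a hermitian $W$. The hypotheses of Lemma~\ref{lemStab} therefore hold for the three rays at $p_*$, and the sum of their projectors has the form $\rho_+\oplus\tau$.

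On an open set of our eight parameters, the nearby critical decomposition is thus optimal. Being unique, it is invariant under complex conjugation and under $z\mapsto-z$. So it consists of real vectors $(x,y,0)$ and $(x',y',\pm\sqrt\tau)/\sqrt2$, with $y\ne0$.

{\it The critical equation.} Decompositions of this form are parameterized by $\mu=x/y$. Put
\[
 D(\mu)=(\mu,1)\rho_+^{-1}(\mu,1)^T,\qquad E(\mu)=Q(1,\mu).
\]
Then $(y^2,xy,x^2)=(1,\mu,\mu^2)/D$, and the primed monomials are obtained by subtracting these from the entries of $\rho_+$. By (\ref{gam}), half the cost of the decomposition is
\[
 \sqrt U+\sqrt{U+V},\qquad U=E/D^2,\quad V=H/D,
\]
where, with $n=(\rho_{yy}-\tau,\rho_{xy})$ and the bilinear form $\langle\cdot,\cdot\rangle_Q$ of $Q$,
\[
 H(\mu)=\big(Q(n)+q_3\tau\rho_{xx}\big)D(\mu)-2\langle n,(1,\mu)\rangle_Q-q_3\tau\mu^2 .
\]
From here on primes denote $\mu$-derivatives. Stationarity implies $VU'^2=UV'(2U'+V')$. Define
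\[
 P=E'D-2ED',\qquad \tilde P=E'H-2EH',\qquad J=H'D-HD'.
\]
We have $U'=P/D^3$, $V'=J/D^2$ and $HP-2EJ=D\tilde P$. So the optimal $\mu$ solves
\begin{equation}\label{sextic}
 \Pi(\mu):=P\tilde P-EJ^2=0 .
\end{equation}
The polynomial $\Pi$ has degree at most six, and its coefficients are rational functions of the parameters over $\Q$. If $P(\mu)\ne0$, stationarity also gives $\sqrt{U+V}=-\sqrt U\,(1+V'/U')$, whence
\begin{equation}\label{Cval}
 C^2=4EJ^2/P^2 .
\end{equation}

{\it The Galois group.} By (G2) we may specialize to any rational parameters, physical or not. Take $\rho_+=I$, $\tau=2$ and $(q_0,q_1,q_2,q_3)=(1,1,3,-\frac12)$. Then
\begin{gather*}
 D=\mu^2+1,\qquad E=3\mu^2+\mu+1,\qquad H=\mu^2+\mu+2,\\
 P=-(2\mu+1)(3\mu^2-1),\qquad \tilde P=-6\mu^3-3\mu^2+7\mu,\qquad J=-\mu^2-2\mu+1,
\end{gather*}
and
\begin{align*}
 -\nu^6\,\Pi(1/\nu)&=\nu^6-10\nu^5-10\nu^4+27\nu^3+56\nu^2-23\nu-33\\
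 &\equiv\nu\,(\nu^5-\nu^4-\nu^3-\nu+1)\pmod3 .
\end{align*}
The quintic has no root modulo 3. Its remainders on division by the three irreducible quadratics $\nu^2+1$, $\nu^2+\nu+2$, $\nu^2+2\nu+2$ are $\nu$, $-\nu$, $1-\nu$. So it is irreducible. A factorization of the sextic over $\Q$ would then require a root among $\pm3,\pm33$. The values at $3$ and $-3$ are $-1380$ and $2160$, and at $\pm33$ the leading term dominates.

The group is therefore transitive and, by Dedekind's theorem, contains a 5-cycle. It is doubly transitive, hence primitive. It is not solvable, because solvable primitive groups have prime power degree. Furthermore $\Pi$, $EJ^2$ and $P^2$ are linearly independent: $EJ^2$ does not vanish at the root $-\frac12$ of $P$, and $\tilde P$ is not a multiple of $P$.

By (G2), our open set contains rational parameters for which the group of $\Pi$ is doubly transitive and this linear independence holds. For them, $\Q(\mu)$ has degree six and no proper subfield other than $\Q$. In particular $P(\mu)\ne0$. If $C^2$ were rational, (\ref{Cval}) would make $4EJ^2-C^2P^2$ a constant multiple of $\Pi$, which is excluded. So $\Q(C^2)=\Q(\mu)$, and $C$ cannot be expressed by radicals. Normalizing the state changes $C$ by a factor which can be so expressed. This proves part (a).

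\subsection{Maps with cyclic symmetry}

For part (b) we continue the concurrence analytically from an open set of channels to complex linear maps, where a symmetry reduces it to a problem in one variable.

{\it The analytic branch.} Let $E_0,\dots,E_{d-1}$ be the projectors onto an orthonormal basis. For a complex linear map $\Psi$ from $d\times d$ to $2\times2$ matrices, and a small off-diagonal complex matrix $Y$, put
\[
 F(\Psi,Y)=2\sum_j\sqrt{\det\Psi(P_j)},\qquad P_j=e^YE_je^{-Y}.
\]
The matrix $Y$ is a local coordinate on the set of resolutions of $I$ into $d$ rank one idempotents. Anti-hermitian $Y$ correspond to orthonormal bases.

Consider the maps $\Psi_s(X)=\sum_j\Tr(E_jX)\,s_j$ with $s_j\in SL_2(\C)$, and choose the square roots close to $1$. For $l\ne j$ we have $\Tr E_lP_j=-Y_{jl}Y_{lj}+O(Y^3)$, so
\[
 F(\Psi_s,Y)=2d+\sum_{j\ne l}\big(2-\Tr s_j^{-1}s_l\big)Y_{jl}Y_{lj}+O(Y^3).
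\]
The coefficients are symmetric in $j,l$. Let $\cal S$ be the set of all $s$ for which none of them vanishes. For $s\in\cal S$ the critical point $Y=0$ is non-degenerate, and the critical value defines a holomorphic germ $c(\Psi)$ near $\Psi_s$. As a non-empty Zariski open subset of $SL_2(\C)^d$, the set $\cal S$ is connected. All these germs are therefore analytic continuations of each other.

Let the $s_j$ be distinct and positive definite. Then $\Tr s_j^{-1}s_l>2$ for $j\ne l$, and $\Psi_s$ lies in the interior of the completely positive maps. For unit vectors, with $p_j=\langle\psi|E_j|\psi\rangle$,
\[
 \tfrac14\gamma(\psi)^2=1+\sum_{j<l}p_jp_l\big(\Tr s_j^{-1}s_l-2\big).
\]
So Lemma~\ref{lemStab} applies with $W=2I$, and $C_\Psi(I)=c(\Psi)$ on an open set of completely positive maps.

We use rational coordinates in which the hermiticity-preserving maps are the real points. By Theorem~\ref{thmRoof} and the Tarski--Seidenberg theorem, $C_\Psi(I)$ is semialgebraic over $\Q$. Hence $c$ is algebraic over $\Q(\Psi)$. We will show that its group over $\C(\Psi)$, and thus its group over $\Q(\Psi)$, has the symmetric group $S_N$ as a section. By (G2) the same is then true for the number $C_\Psi(I)$ at some rational completely positive $\Psi$. The simple group $A_N$ has order $N!/2>(N-1)!$, so part (b) follows from (G1) and (\ref{congr}).

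{\it Reduction to one variable.} Let $\omega=e^{2\pi i/d}$ and $n=d-1$. Pass to the basis in which all entries of $E_0$ equal $1/d$ and $E_j=Z^jE_0Z^{-j}$, with $Z=\diag(1,\omega,\dots,\omega^{n})$. With indices modulo $d$, restrict $c$ to the linear family
\[
 \Psi(X)=d\begin{pmatrix}\sum_{j=0}^na_jX_{j+1,j}&\ -\sum_{j=1}^nb_jX_{j+1,j}\\[2pt] \kappa X_{0,1}&\ \sum_{j=0}^ne_jX_{j,j+1}\end{pmatrix}
\]
near $a_j=e_j=1/d$, $b_j=\kappa=0$. This point is $\Psi_s$ with $s_j=\diag(\omega^j,\omega^{-j})$, and $s\in\cal S$.

The function $\det\Psi(X)$ is invariant under $X\mapsto ZXZ^{-1}$. By uniqueness, the critical point has the form $P_j=Z^jP_0Z^{-j}$. Such families resolve the identity exactly when the rank one matrix $P_0$ has diagonal entries $1/d$. They are parameterized by $z_j=d\,(P_0)_{j+1,j}$ with $\prod z_j=1$, and $d\,(P_0)_{j,j+1}=1/z_j$. The determinant is homogeneous of degree zero in $z$, so we may replace the constraint by $z_0=1$. Thus $c^2/4d^2$ is a critical value of
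\[
 q=xy+\sum\kappa b_jz_j,\qquad x=e_0+\sum e_j/z_j,\qquad y=a_0+\sum a_jz_j .
\]
Here and below the sums run from $1$ to $n$.

The critical equations are $(a_jx+\kappa b_j)z_j^2=e_jy$. Introduce
\[
 \alpha_j=e_ja_j,\quad \beta_j=e_j(a_je_0+\kappa b_j),\quad v=\frac1{x-e_0},\quad t_j=\frac{e_j\sqrt{yv}}{z_j},\quad R=\sum t_j .
\]
Then $y=vR^2$ and $z_j=e_jvR/t_j$. Substitution gives
\begin{equation}\label{curve}
 t_j^2=\alpha_j+\beta_jv,\qquad a_0=h:=v^2R\sum\frac{\beta_j}{t_j}=v^2\frac{dR^2}{dv},\qquad q-a_0e_0=\frac{a_0}v+R^2 .
\end{equation}
The quantities $\alpha_j,\beta_j,a_0,e_0,\dots,e_n,\kappa$ are independent generators of the parameter field. The last expression in (\ref{curve}) is stationary in $v$, so its derivatives with respect to $a_0$ and $\alpha_j$ are $1/v$ and $R/t_j$. Derivatives of an algebraic function lie in the field it generates. Hence adjoining $q$ is the same as adjoining $v$ and all $t_j/t_l$.

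For generic $\alpha,\beta$ the polynomials $\alpha_j+\beta_jv$ have distinct roots. So $v$ and the $t_j/t_l$ generate the function field of an irreducible curve $\cal X$, of degree $2^{n-1}$ over the $v$-line. By (G3) it remains to show that the covering $h:{\cal X}\to\mathbb P^1$ has monodromy group $S_N$.

{\it The degree.} Over $v=\infty$ there are $2^{n-1}$ points. There $h\sim(\sum\pm\sqrt{\beta_j})^2v^2$ has double poles. For each $j$ there are $2^{n-2}$ points with $t_j=0$, and these are simple poles. So $\deg h=2^n+n2^{n-2}=N$.

{\it The branch points.} Consider a ramification point with $h\ne0,\infty$. There $v$, $R$ and all $t_j$ are finite and non-zero, and $v$ is a local coordinate. Let primes denote $v$-derivatives, and put $m_j=R/t_j$, so that $\sum1/m_j=1$. At fixed $v$,
\[
 A_j:=\frac{\partial h}{\partial\alpha_j}=v^2m_j',\qquad B_j:=\frac{\partial h}{\partial\beta_j}=v^2m_j+vA_j .
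\]
Near generic parameters the ramification point moves holomorphically. Since $h'=0$ there, $(A,B)$ is the gradient of its branch value.

The ramification is simple. If also $h''=0$, differentiating $h'=0$ with respect to the parameters would give $A_j'=B_j'=0$. This means $m_j'=-m_j/v$, and leads to the contradiction $0=(\sum1/m_j)'=1/v$.

Different ramification points have different branch values. Suppose a second point, marked by tildes, had the same value for generic parameters. Then $\tilde A_j=A_j$ and $\tilde B_j=B_j$, so that
\[
 v^2m_j-\tilde v^2\tilde m_j=(\tilde v-v)\,v^2m_j' .
\]
If $\tilde v=v$, then $\tilde m_j=m_j$ and the points coincide. Otherwise put $r_j=\tilde t_j/t_j$ and $\theta=\tilde v^2\tilde R/(v^2R)$. We have $r_1\ne r_2$, because $\alpha_1/\beta_1\ne\alpha_2/\beta_2$. Divide the last equation by $v^2m_j$ and use $(\tilde v-v)\beta_j=\tilde t_j^2-t_j^2$:
\[
 1-\frac\theta{r_j}=(\tilde v-v)\frac{R'}R-\frac{r_j^2-1}2 .
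\]
Subtracting the cases $j=1,2$ gives $r_1r_2(r_1+r_2)=-2\theta$. Exchanging the two points gives $(r_1+r_2)/(r_1r_2)^2=-2/\theta$. The product of these equations is $(r_1+r_2)^2=4r_1r_2$. This forces $r_1=r_2$, a contradiction.

So the monodromy around each branch value other than $0,\infty$ is a transposition. The transpositions in the monodromy group generate a normal subgroup, whose orbits define an intermediate covering of $\mathbb P^1$. That covering is unbranched outside $0,\infty$. It is therefore totally ramified at $\infty$, and its degree divides every pole order of $h$. Since $h$ has simple poles, the degree is one and the subgroup is transitive. A transitive group generated by transpositions is the full symmetric group. This proves part (b).

\subsection{Maps built from shift and clock matrices}

Let $d\ge5$ be prime, $X|j\rangle=|j+1\rangle$ and $Z|j\rangle=\omega^j|j\rangle$. For $w>0$ let $M$ be the maximum of
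\[
 \Theta(\pi)=|\Tr X\pi|^2+w\,|\Tr Z\pi|^2
\]
over pure states. The vector with $(\psi_{-1},\psi_0,\psi_1)=(1,2,1)/\sqrt6$ has $\langle X\rangle=\frac23$ and $\langle Z\rangle>0.76$. So $M>\max(1,w)$ for $w$ near $1$, and at every maximizer both $\xi=\langle X\rangle$ and $\zeta=\langle Z\rangle$ are non-zero. We show that, for a suitable such $w$, the maximizers form a finite set which spans the hermitian matrices.

{\it Finiteness.} By convexity of $\Theta$, a maximizer $\psi$ is a top eigenvector of $\bar\xi X+w\bar\zeta Z+\text{h.c.}$ The vector $(|\psi_j|)$ is a maximizer too, and by the Perron--Frobenius theorem it has no zero entry. Equality in the triangle inequality for $\xi$ forces all $\bar\psi_{j+1}\psi_j$ to have the same phase, which must be a power of $\omega$. The Fourier transform gives the same conclusion for $\zeta$.

The set of maximizers is invariant under the Weyl operators $Z^bX^a$. Up to these we may thus assume $\xi,\zeta>0$. Then $\psi$ is the top eigenvector $\psi(\lambda)$ of
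\[
 \lambda(X+X^\dagger)+Z+Z^\dagger,\qquad\lambda=\xi/(w\zeta).
\]
This eigenvector depends analytically on $\lambda$ on the compact interval $[0,\infty]$. At the end points $\Theta$ equals $w$ and $1$. So $\Theta=M$ for only finitely many $\lambda$.

{\it Spanning.} The Weyl orbit of the state $\psi(\lambda)$ spans all matrices if no $\chi_{ab}(\lambda)=\sum_j\omega^{bj}\psi_j\psi_{j-a}$ vanishes. Taking adjoints, it suffices to consider $0\le a<d/2$. For $\lambda\to0$ and $|j|<d/2$ the eigenvalue equation gives
\[
 \psi_j=\lambda^{|j|}\big(c_{|j|}+O(\lambda)\big),\qquad c_j=\prod_{l=1}^j|1-\omega^l|^{-2}.
\]
The coefficient of $\lambda^a$ in $\chi_{ab}$ is therefore
\[
 c_a\sum_{j=0}^a\omega^{bj}\left|\binom aj_{\!\omega}\right|^2,
\]
with Gaussian binomial coefficients. The sum lies in $\mathbb Z[\omega]$. Modulo $1-\omega$ it equals $\sum_j\binom aj^2=\binom{2a}a$, which is not divisible by $d$. So each $\chi_{ab}$ has finitely many zeros in $\lambda$. Each $\lambda$ belongs to only one value $w=\xi/(\lambda\zeta)$, and we choose $w$ so as to avoid these zeros.

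{\it The channel.} Define hermitian matrices by $A_1+iA_2=X/\sqrt M$ and $A_3+iA_4=\sqrt{w/M}\,Z$. Note that $\|A_4\|<1$. With $\sigma_0=I$ and the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, put
\[
 A_0=I\cosh\eta+A_4\sinh\eta,\qquad W=I\sinh\eta+A_4\cosh\eta,\qquad
 \Psi(\pi)=\frac12\sum_{j=0}^3\Tr(A_j\pi)\,\sigma_j .
\]
As $\eta\to\infty$ the smallest eigenvalue of $A_0$ tends to infinity. So for large $\eta$ the map $\Psi$ is completely positive, and also $W>0$. For unit vectors,
\[
 \gamma(\psi)^2-\langle W\rangle^2=1-\sum_{j=1}^4\langle A_j\rangle^2=1-\Theta/M .
\]
Thus $W$ is a minorant whose contact states are exactly the maximizers of $\Theta$. They generate a cone of dimension $d^2$. The finitely many subspaces spanned by fewer than $d^2$ of them do not cover this cone. For $\rho$ in the cone and outside those subspaces, Theorem~\ref{thmRoof} shows that every optimal decomposition has at least $d^2$ components. Normalizing by (\ref{congr}) proves part (c).

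\section{Conclusion}

When one subsystem has fixed dimension, concurrence and entanglement of formation can be computed at every rank in time polynomial in the size of the data and the number of digits. The output includes a decomposition and a matching minorant. By \cite{AF} this covers the entanglement cost of all qubit-qudit states. The exponent of the running time grows with $k$, and we make no claim about practical speed. Without a bound on $k$, computing the entanglement of formation is NP-hard \cite{Huang}.

In terms of local dimensions and rank, the formulas of Wootters and of Hildebrand, Hellmund and Uhlmann exhaust the cases solvable by radicals. No formula using eigenvalues of matrices of polynomial size covers all $2\times n$ systems. We have not decided whether the $2\times3$ concurrence could be written with eigenvalues of $6\times6$ matrices, nor whether $d^2$ components can be necessary for every $d\ge3$.

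\begin{thebibliography}{99}
\bibitem{BDSW} C.~H. Bennett, D.~P. DiVincenzo, J.~A. Smolin, and W.~K. Wootters, Phys. Rev. A {\bf 54}, 3824 (1996).
\bibitem{Rungta} P. Rungta, V. Bu\v zek, C.~M. Caves, M. Hillery, and G.~J. Milburn, Phys. Rev. A {\bf 64}, 042315 (2001).
\bibitem{Wootters} W.~K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).
\bibitem{Uh00} A. Uhlmann, Phys. Rev. A {\bf 62}, 032307 (2000); {\it On concurrence and entanglement of rank two channels}, arXiv:quant-ph/0605103.
\bibitem{Hildebrand} R. Hildebrand, {\it Concurrence of Lorentz-positive maps}, arXiv:quant-ph/0612064; J. Math. Phys. {\bf 48}, 102108 (2007).
\bibitem{HU08} M. Hellmund and A. Uhlmann, {\it Concurrence of stochastic 1-qubit maps}, arXiv:0802.2092.
\bibitem{HU09} M. Hellmund and A. Uhlmann, {\it Concurrence and entanglement entropy of stochastic 1-qubit maps}, arXiv:0903.1340.
\bibitem{bounds} A. \L ozi\'nski, A. Buchleitner, K. \.Zyczkowski, and T. Wellens, Europhys. Lett. {\bf 62}, 168 (2003); K. Chen, S. Albeverio, and S.-M. Fei, Phys. Rev. Lett. {\bf 95}, 040504 (2005).
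\bibitem{TMG} G. T\'oth, T. Moroder, and O. G\"uhne, Phys. Rev. Lett. {\bf 114}, 160501 (2015); A. van Cleemput, O. G\"uhne, and A. Rico, arXiv:2610.37785.
\bibitem{Carrijo} T.~M. Carrijo, W.~B. Cardoso, and A.~T. Avelar, {\it Linear semi-infinite programming approach for entanglement quantification}, arXiv:2007.13818.
\bibitem{AF} G. Adesso and K. Fang, {\it Entanglement cost of all qubit-qudit states}, arXiv:2612.26557, Theorem~1 and Eq.~(8).
\bibitem{HNW} A.~W. Harrow, A. Natarajan, and X. Wu, {\it An improved semidefinite programming hierarchy for testing entanglement}, arXiv:1506.08834.
\bibitem{Ioannou} L.~M. Ioannou, B.~C. Travaglione, D. Cheung, and A.~K. Ekert, {\it Improved algorithm for quantum separability and entanglement detection}, arXiv:quant-ph/0403041.
\bibitem{quadratic} A.~I. Barvinok, Discrete Comput. Geom. {\bf 10}, 1 (1993); D. Grigoriev and D.~V. Pasechnik, Comput. Complexity {\bf 14}, 20 (2005).
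\bibitem{Bajaj} C. Bajaj, Discrete Comput. Geom. {\bf 3}, 177 (1988).
\bibitem{REE} {\it No Liouvillian formula for the relative entropy of entanglement of two qubits}, arXiv:2612.41314.
\bibitem{Uh98} A. Uhlmann, Open Syst. Inf. Dyn. {\bf 5}, 209 (1998); {\it Roofs and convexity}, arXiv:1108.3218.
\bibitem{DTT} D.~P. DiVincenzo, B.~M. Terhal, and A.~V. Thapliyal, {\it Optimal decompositions of barely separable states}, arXiv:quant-ph/9904005.
\bibitem{Renegar} J. Renegar, J. Symbolic Comput. {\bf 13}, 255 (1992).
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, {\it Geometric Algorithms and Combinatorial Optimization} (Springer, 1988).
\bibitem{Galois} S. Lang, {\it Algebra}, 3rd ed. (Springer, 2002), Chaps.~VI and VII; S. Lang, {\it Fundamentals of Diophantine Geometry} (Springer, 1983), Chap.~9; J.-P. Serre, {\it Local Fields} (Springer, 1979), Chap.~I.
\bibitem{Huang} Y. Huang, New J. Phys. {\bf 16}, 033027 (2014).
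\end{thebibliography}

\end{document}
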